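\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.85in,textwidth=6.75in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}

\title[Fractional Hadamard Powers and Real Zeros]{The Smallest Fractional Hadamard Powers\\ That Preserve Real Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Mal\'o, raising the coefficients of a polynomial with
only negative zeros to a positive integer power gives another such
polynomial. Fisk asked about real exponents. Earlier positive results
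concern a fixed degree or special families. We prove that there is an
absolute constant $\delta_0>0$ such that an exponent
$0<p\le2+\delta_0$ preserves real-rootedness in every degree if and
only if $p=1$ or $p\ge2$. Thus nonintegral exponents with this
property exist, and their infimum is exactly $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $f(z)=\sum_{k=0}^na_kz^k$ have nonnegative coefficients. For real
$p>0$, its $p$th \emph{Hadamard power} is
\[
 f^{[p]}(z)=\sum_{k=0}^na_k^pz^k.
\]
We call $p$ \emph{admissible} if $f^{[p]}$ has only real zeros
whenever $f$ does, in every degree. Mal\'o \cite{Malo} proved in 1895
that the coefficientwise product of two real-rooted polynomials with
nonnegative coefficients is real-rooted. Hence the admissible
exponents are closed under addition, and they include the positive
integers.

Fisk \cite[Question~10, p.~722]{Fisk} asked whether every real $p\ge1$
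is admissible. Wang and Zhang \cite{WZ} confirmed this for cubics and
found a counterexample of degree four. They also showed that, in each
fixed degree, all sufficiently large exponents preserve
real-rootedness. Khare posed the problem of classifying the admissible
exponents (see the account in \cite[Section~1.2]{KM}). Recently,
Kabluchko and Marynych \cite{KM} studied the powers of $(1+z)^n$ and of
$e^z$. They determined the exponents for which $\sum z^k/k!^p$ has only
real zeros, and these include every $p\ge2$.

These results leave open whether any nonintegral exponent is
admissible. For entrywise powers of positive semidefinite matrices of
unrestricted size, FitzGerald and Horn \cite{FH} showed that only
integers survive. Our first theorem shows that polynomials behave
differently, and it finds the point at which nonintegral exponents
begin.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta_0>0$ such that an exponent
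$0<p\le2+\delta_0$ is admissible if and only if $p=1$ or $p\ge2$.
\end{theorem}

\begin{remark}
The infimum of the nonintegral admissible exponents is therefore $2$.
By Mal\'o's theorem, the interval $[m,m+\lfloor m/2\rfloor\delta_0]$
consists of admissible exponents for each integer $m\ge2$. These
intervals cover a half-line.
\end{remark}

We prove a more precise statement, which separates the zeros. After
removing a monomial factor, write
\begin{equation}\label{eq:f}
 f(z)=\prod_{j=1}^n(1+x_jz),\qquad x_j>0.
\end{equation}
The continuous argument of $f(re^{i\pi/p})$ increases strictly from
$0$ to $n\pi/p$ as $r$ runs over $(0,\infty)$. For $1\le k\le n-1$,
define $r_k$ by
\begin{equation}\label{eq:rk}
 p\arg f(r_ke^{i\pi/p})=k\pi.
\end{equation}

\begin{theorem}\label{thm:signs}
There is an absolute constant $\delta_0>0$ such that, for
$2\le p\le2+\delta_0$ and every polynomial \eqref{eq:f},
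\[
 (-1)^kf^{[p]}(-r_k^p)>0\qquad(1\le k\le n-1).
\]
In particular, $f^{[p]}$ has $n$ distinct negative zeros.
\end{theorem}

\begin{remark}
We expect every $p\ge2$ to be admissible, but we do not prove this.
The exponents left undecided lie in finitely many bounded intervals.
Our argument uses compactness and gives no numerical value for
$\delta_0$.
\end{remark}

After rescaling, we must find the sign of $\sum(-1)^ka_k^p$. This sum
can be exponentially smaller than its largest term. The classical
approach is to interpolate the coefficients by an analytic function
$A(s)$ and to sum the residues of $A(s)^p/\sin\pi s$. De Bruijn
\cite[Chapter~6]{dB} does this for binomial coefficients, where the
gamma function provides $A$. Two conjugate saddle points then govern
the sum. Ono \cite{Ono} counts real zeros of Jensen polynomials from
the signs of such a pair of contributions, using concavity to control
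a Cauchy integral on a circle, and we use the same technique.

A general polynomial has no preferred interpolation, and each zero of
$A$ is a branch point of $A^p$. We use an incomplete Cauchy integral
whose endpoint moves with $\Im s$. It is not analytic, but it has no
zeros in the region that matters. Theorem~\ref{thm:signs} requires
estimates that are uniform as $p$ decreases to $2$. In that limit the
saddle can degenerate, and the main term then comes from the failure of
analyticity. It is an explicit integral, whose sign we determine by
convexity.

Section~\ref{sec:model} studies this integral. We construct the
interpolation in Section~\ref{sec:interpolation} and derive a summation
formula in Section~\ref{sec:summation}. Section~\ref{sec:asymptotics}
evaluates the formula, and Section~\ref{sec:counting} proves the two
theorems.

\section{The logarithm and a model integral}\label{sec:model}

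We record the convexity properties of $\log f$ and then evaluate the
integral that will serve as a main term. Until
Section~\ref{sec:counting}, let $f$ be as in \eqref{eq:f}, let
$2\le p\le3$, and put
\[
 \theta=\pi/p,\qquad q=p-1,\qquad \delta=p-2,\qquad
 \psi^*=\pi-q\psi,\qquad G=f^{[p]}(-1).
\]
The map $\psi\mapsto\psi^*$ takes $[0,\theta]$ onto $[\theta,\pi]$.
Implied constants and the positive constants $c,C$ are absolute. Limits
and the symbols $o$ and $\sim$ refer to arbitrary sequences of pairs
$(f,p)$ that satisfy the stated hypotheses.

\subsection{Convexity and reflection}

For $|\Im w|<\pi$, let $L(w)=\sum_j\log(1+x_je^w)$, with principal
logarithms. For real $u$, define
\[
 V(u)=L''(u),\qquad Y(u)=\Im L'(u+i\theta),\qquad
 K(u)=\Re L''(u+i\theta).
\]
We abbreviate
\[
 V=V(0),\quad K=K(0),\quad \Lambda_0=L''(i\theta),\quad
 \Lambda=|\Lambda_0|,\quad s_0=L'(i\theta),\quad \xi_0=\Re s_0.
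\]
We also put $Z=f(e^{i\theta})$ and $Z^p=e^{pL(i\theta)}$.

\begin{lemma}\label{lem:basic}
Let $w=u+i\psi$, $C_j=\cosh(u+\log x_j)$, and
$\kappa(u)=\sum_jC_j^{-2}$. Then $|V'(u)|\le V(u)$ and
$Y(u)\asymp V(u)$. The derivatives of $L$ of orders two through four
are $O(V(u))$ for $|\psi|\le3\pi/4$. Moreover,
\begin{align}
 \Re L''(w)&\asymp\kappa(u)+V(u)\cos\psi,\qquad
 |\arg L''(w)|\le|\psi| &&(|\psi|\le\pi/2),\label{eq:convex}\\
 L'''(w)&=iV(u)+O(|L''(w)|) &&(0\le\psi\le\pi/2).\label{eq:third}
\end{align}
In particular, $K\asymp\kappa(0)+\delta V$ and $K\le\Lambda\ll V$.
\end{lemma}

\begin{proof}
We have $L''=\sum t_j$, where $t_j=(2+2\cosh(w+\log x_j))^{-1}$, and
\begin{equation}\label{eq:explicit}
 |t_j|=\frac1{2(C_j+\cos\psi)},\qquad
 \Re t_j=\frac{1+C_j\cos\psi}{2(C_j+\cos\psi)^2},\qquad
 \Im L'(w)=\sum_j\frac{\sin\psi}{2(C_j+\cos\psi)}.
\end{equation}
These formulas and $t_j'=-t_j\tanh\frac12(w+\log x_j)$ give every
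assertion except \eqref{eq:third}. Since
$t_j'(u+i\pi/2)=it_j(u)+O(C_j^{-2})$, we also have
$L'''(w)=iV(u)+O(\kappa(u)+V(u)\cos\psi)$ for $0\le\psi\le\pi/2$.
Now apply \eqref{eq:convex}.
\end{proof}

The next inequality controls $f$ beyond the ray of angle $\theta$, up
to the negative axis.

\begin{lemma}\label{lem:reflection}
For $0\le\psi\le\theta$, we have
\begin{equation}\label{eq:reflection}
 |f(e^{u+i\psi})|^q\,|f(e^{u+i\psi^*})|
 \le|f(e^{u+i\theta})|^p\,e^{-cK(u)(\theta-\psi)^2}.
\end{equation}
If $\psi>0$, then $\Im L'(u+i\psi^*)\ge\Im L'(u+i\psi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:explicit}, the difference
$\Im L'(u+i\psi^*)-\Im L'(u+i\psi)$ equals
\[
 \sum_j\frac{2C_j\cos(p\psi/2)\sin(\delta\psi/2)+\sin p\psi}
 {2(C_j+\cos\psi)(C_j+\cos\psi^*)}
 \gg\psi(\theta-\psi)\sum_j\frac{\delta C_j+1}{C_j^2}
 \asymp\psi(\theta-\psi)K(u).
\]
The logarithmic derivative in $\psi$ of the left side of
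\eqref{eq:reflection} is $q$ times this difference. Integrate from
$\psi$ to $\theta$.
\end{proof}

\subsection{The model integral}

Define
\[
 \Phi(\psi)=\frac{e^{qL(i\psi)}f(e^{i\psi^*})}{Z^p},\qquad
 \mathcal I=\int_0^\theta\Phi(\psi)\dd\psi.
\]
When $p=2$, Parseval's identity gives
$G=\frac2\pi\Re(Z^2\mathcal I)$. The following proposition determines
the sign of $\Re\mathcal I$ for nearby exponents. Its second part uses
the interpolation formula behind the Bernstein--Szeg\H{o} inequality
\cite[Section~11.4]{Boas} and a convexity argument of P\'olya
\cite{Polya}.

\begin{proposition}\label{prop:model}
Suppose that $\delta\to0$.
\begin{enumerate}
\item If $\Lambda\to\infty$, then
$\mathcal I\sim\frac12\sqrt{\pi/\Lambda_0}$.
\item If $\Lambda$ is bounded and $Z^p$ is real, then
$\liminf\Re\mathcal I>0$.
\item If $V$ is bounded, then
$G=\frac2\pi\Re(Z^p\mathcal I)+o(|Z|^p)$.
\end{enumerate}
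\end{proposition}

\begin{proof}
Choose $e_j=\pm1$ so that $y_j=x_j^{e_j}\le1$. Let $m$ count the
indices with $e_j=-1$, and put $\omega=\sum e_jy_j$. Up to a positive
constant,
\begin{equation}\label{eq:factorization}
 f(e^{i\psi})=e^{im\psi+i\omega\sin\psi}
 \prod_je^{y_j\cos\psi}h_j(\psi),\qquad
 h_j(\psi)=(1+y_je^{ie_j\psi})\exp(-y_je^{ie_j\psi}).
\end{equation}
Here $h_j-1$ and its first three derivatives are $O(y_j^2)$. The
numbers $k_j=y_j^2+\delta y_j$ satisfy $\sum k_j\asymp K$. Also
$\Lambda_0=i\omega\sin\theta+O(K)$, so that
$\Lambda\asymp|\omega|+K$. Equation \eqref{eq:factorization} gives
\[
 \Phi(\psi)=e^{i\omega(g(\psi)-g(\theta))}\prod_j\Phi_j(\psi),
 \qquad g(\psi)=q\sin\psi+\sin q\psi,
\]
where $\Phi_j$ comes from the $j$th factor. We have $\Phi_j(\theta)=1$
and $\Phi_j'(\theta)=0$, and the first three derivatives of $\Phi_j$
are $O(k_j)$. Lemma~\ref{lem:reflection}, applied to one linear factor,
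gives $|\Phi_j(\theta-\phi)|\le e^{-ck_j\phi^2}$. Thus the derivative
of $\prod\Phi_j$ at $\theta-\phi$ is $O(K\phi e^{-cK\phi^2})$, and this
product has total variation $O(1)$.

For (1), note that $g'$ is monotone and $g'(\theta-\phi)\asymp\phi$.
We integrate by parts if $|\omega|\ge K$ and take absolute values
otherwise. In either case the range $\phi\ge R\Lambda^{-1/2}$
contributes $O(R^{-1}\Lambda^{-1/2})$ to $\mathcal I$. In the remaining
range,
$\log\Phi(\theta-\phi)=-\frac12pq\Lambda_0\phi^2+O(\Lambda\phi^3)$.
Letting $R$ tend slowly to infinity proves (1).

For (2), the quantities $\omega$, $\sum y_j^2$, and
$\lambda=\delta\sum y_j$ are bounded. Expanding
\eqref{eq:factorization} in $\delta$ gives
\begin{equation}\label{eq:bounded-model}
 \Phi(\psi)=e^{\lambda(\cos\psi+\psi\sin\psi-\pi/2)}P(\sin\psi)+o(1),
 \qquad p\arg Z=\sum_j\tau_j+o(1),
\end{equation}
where $\tau_j=2\arctan x_j$ and
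\[
 P(\sin\psi)=\frac{f(e^{i\psi})f(-e^{-i\psi})}{f(i)^2},\qquad
 \text{that is,}\qquad
 P(t)=\prod_je^{-i\tau_j}(\cos\tau_j+it\sin\tau_j).
\]
For $0<\tau<\pi$ and $|t|\le1$, the Fourier series of
$e^{-i\tau t}(\cos\tau+it\sin\tau)$ gives
\[
 e^{-i\tau}(\cos\tau+it\sin\tau)
 =\sum_{l\in\mathbb Z}\frac{\sin^2\tau}{(\tau+l\pi)^2}\,
 e^{-i(\tau+l\pi)(1-t)}.
\]
The coefficients are positive and have sum one. Hence
$P(t)=\mathbb E\,e^{-iX(1-t)}$ for a random variable $X$ with values in
$\sum\tau_j+\pi\mathbb Z$. The functions $P$ are equicontinuous by
\eqref{eq:factorization}, so the laws of $X$ are tight. Pass to a
subsequence on which $\lambda$ and these laws converge. Since $Z^p$ is
real, the limiting variable takes values in $\pi\mathbb Z$, and
\[
 \Re\mathcal I\longrightarrow
 \mathbb E\int_0^1\Omega(t)\cos(X(1-t))\dd t,\qquad
 \Omega(t)=\frac{e^{\lambda(\sqrt{1-t^2}+t\arcsin t-\pi/2)}}{\sqrt{1-t^2}}.
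\]
We have $(\log\Omega)''>0$ and $\Omega'(0)=0$. The inner integral is
positive when $X=0$. For every other $X\in\pi\mathbb Z$ it equals
\[
 X^{-2}\int_0^1\Omega''(t)\bigl(1-\cos(X(1-t))\bigr)\dd t>0.
\]
This proves (2).

For (3), the numbers $b_k=a_k/f(1)$ have sum one, so
$\sum|b_k^p-b_k^2|\le\delta\sum b_k^2|\log b_k|\le\delta$. Since
$\sum y_j$ is bounded, \eqref{eq:factorization} gives $\lambda\to0$,
$|Z|\asymp f(1)$, and $Z^p/f(1)^p=f(i)^2/f(1)^2+o(1)$. The claim
follows from \eqref{eq:bounded-model} and the identity for $p=2$.
\end{proof}

\section{Interpolating the coefficients}\label{sec:interpolation}

We now extend $a_k$ to complex values of $k$ and show that the
extension does not vanish. Throughout
Sections~\ref{sec:interpolation}--\ref{sec:asymptotics}, we assume that
$V\to\infty$, and we put
\[
 \eps=10^{-3},\qquad \gamma=0.96\log V.
\]

\subsection{The path of saddle points}

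Let $s=\xi+i\eta$ with $0\le\eta<Y(0)$, and put
\[
 S(w)=L(w)-sw,\qquad H(w)=\Re S(w).
\]
The function $e^{S(w)}=f(e^w)e^{-sw}$ is entire. In the strip
$|\Im w|\le\pi/2$, the function $H$ is convex on horizontal lines and
concave on vertical lines.

A \emph{window} is a compact interval $J$ containing $0$ on which
$Y\ge\max\{\eta,1\}$, with equality at both endpoints. Fix a window.
For $v\in J$, let $\psi_v\in[0,\theta]$ be the solution of
$\Im L'(v+i\psi_v)=\eta$, and set
\[
 w_v=v+i\psi_v,\qquad M(v)=H(w_v),\qquad N(v)=H(v+i\theta).
\]
The function $N$ is convex, and $N\le M$. Since
$q\psi+\psi^*=p\theta$, Lemma~\ref{lem:reflection} gives
\begin{equation}\label{eq:mirror}
 H(v-i\pi)+\pi\eta\le H(v+i\psi^*)\le pN(v)-qH(v+i\psi)
 \qquad(0\le\psi\le\theta)
\end{equation}
for all real $v$. The first inequality holds because
$|f(e^{v+i\psi})|$ decreases with $|\psi|$. The same lemma shows that
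$H(v+i\psi)$ increases on $[-\pi,\psi_v]$ and decreases on
$[\psi_v,\psi_v^*]$. We define
\begin{equation}\label{eq:A}
 A_v(s)=\frac1{2\pi i}\int_{v-i\pi}^{v+i\psi_v^*}e^{S(w)}\dd w,
 \qquad A(s)=A_0(s).
\end{equation}
For real $s$ we have $\psi_0^*=\pi$, so $A$ is real there and
$A(k)=a_k$.

\begin{lemma}\label{lem:geometry}
For $v\in J$, we have
\begin{align}
 H(v+i\psi^*)&\le N(v)-cV(v)(\theta-\psi)^3
 &&(\psi_v\le\psi\le\theta),\label{eq:beyond}\\
 H(v+i\psi)&\le M(v)-cV(v)|\psi-\psi_v|^3
 &&(-\pi\le\psi\le\psi_v^*).\label{eq:vertical}
\end{align}
The function $M$ is strictly convex on $J$, with
$M'(v)=L'(w_v)-s$. If $u,v\in J$ and $M'(u)(v-u)\ge0$, then
\begin{equation}\label{eq:growth}
 M(v)-M(u)\gg V(u)\min\{1,|w_v-w_u|\}^3.
\end{equation}
\end{lemma}

\begin{proof}
Integrate $\Re L''\gg V(v)\cos\psi$ twice. This gives
\eqref{eq:vertical} for $-\pi/2\le\psi\le\theta$, and it gives
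$H(v+i\psi)\ge N(v)+cV(v)(\theta-\psi)^3$ on $[\psi_v,\theta]$. Then
\eqref{eq:mirror} yields \eqref{eq:beyond}. The rest of
\eqref{eq:vertical} follows from \eqref{eq:beyond} and monotonicity.

The formula for $M'$ holds because $\partial_\psi H$ vanishes at $w_v$,
and $M''=|L''|^2/\Re L''>0$. For \eqref{eq:growth}, we may assume that
$|v-u|\le1$. Horizontal convexity gives $H(v+i\psi_u)\ge M(u)$, so
\eqref{eq:vertical} gives $M(v)-M(u)\gg V(u)|\psi_v-\psi_u|^3$. By
\eqref{eq:third}, on any small disk centered on the path $v'\mapsto w_{v'}$,
either $|L''|\gg V(u)$ or $L'''$ is close to $iV(u)$. Along this path
we therefore have
\[
 |M'(v')-M'(u)|=\int_{w_u}^{w_{v'}}|L''(w)|\,|dw|\gg V(u)(v'-u)^2.
\]
Integration gives $M(v)-M(u)\gg V(u)|v-u|^3$, which completes the
proof.
\end{proof}

\subsection{A Hankel integral}

Where $V(v)$ is bounded, a saddle point approximation is not available.
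In its place we use an exact statement. Its proof combines a standard
summation of the Bessel recurrence with a Gauss--Lucas argument.

\begin{lemma}\label{lem:Hankel}
Let $h(z)=e^{\beta z}\prod_j(1+\beta_jz)$, where $\beta,\beta_j\ge0$
and $\sum\beta_j<\infty$. If $\alpha>0$ and $\Re\nu>-1$, then the
integral of $e^{\alpha z}h(1/z)z^{-\nu-1}$ over Hankel's contour is
nonzero.
\end{lemma}

\begin{proof}
By scaling we take $\alpha=1$. Put
$E_\nu(x)=\sum_{k\ge0}x^k/(k!\,\Gamma(\nu+k+1))$. The integral equals
$2\pi i$ times the value of $h(d/dx)E_\nu$ at zero.

Suppose that $E_\nu(t^2)=0$, so that $t\ne0$. The numbers
$y_k=t^kE_{\nu+k}(t^2)$ decay rapidly, are not all zero, and satisfy
$y_0=0$ and $(\nu+k)y_k=t(y_{k-1}-y_{k+1})$. Hence
\[
 \sum_{k\ge1}(\nu+k)|y_k|^2
 =t\sum_{k\ge1}(y_{k-1}-y_{k+1})\overline{y_k}\in it\mathbb R.
\]
Thus $t^2$ is a negative multiple of $(\nu+\sigma)^2$ for some
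$\sigma\ge1$, and $|\arg(-t^2/(\nu+1))|\le|\arg(\nu+1)|<\pi/2$.
Consequently, $E_\nu$ has no zeros in some half-plane
$\Re(x/(\nu+1))>-c_\nu$ with $c_\nu>0$.

If an entire function $E$ of order less than one has no zeros in this
half-plane, then its product expansion gives $\Re((\nu+1)E'/E)\ge0$
there. Hence $E+\beta'E'$ has no zeros there for any $\beta'>0$. The
function $h(d/dx)E_\nu$ is a locally uniform limit of functions
obtained from $E_\nu$ by such operations. It is not identically zero,
because its $k$th derivative at zero is asymptotic to
$1/\Gamma(\nu+k+1)$. Hurwitz's theorem finishes the proof.
\end{proof}

\subsection{The size of the interpolation}

Let $u$ be the point of $J$ where $M$ is least, and put
\begin{gather*}
 W=M(u),\qquad U=V(u),\qquad b=U^{-2/3}L''(w_u),\qquad
 \rho=U^{-1/3}(1+|b|)^{-1/2},\\
 D=|w_u-i\theta|+(\theta-\psi_0)+V^{-1/3+\eps}.
\end{gather*}
We consider two alternative hypotheses on $s$:
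\begin{align}
 &\theta-\psi_0\ge V^{-1/3+\eps}\quad\text{and}\quad W\ge N(0)-\gamma,
 \label{eq:H1}\\
 &D\le1\quad\text{and}\quad\rho\,e^{W-N(0)}\ge V^{\eps/2}D.
 \label{eq:H2}
\end{align}

\begin{proposition}\label{prop:size}
Under either hypothesis, and for any window, we have $1+|u|\ll V$,
$V^{-1/2}\ll\rho\ll1$, and
\begin{equation}\label{eq:size}
 |A(s)|\asymp\rho e^W,\qquad
 |\partial_\xi A(s)+i\theta A(s)|\ll D|A(s)|.
\end{equation}
If $|b|\to\infty$, then there is a point $\hat w=w_u+o(U^{-1/3})$ with
$L'(\hat w)=s$ and $H(\hat w)=W+o(1)$, and
\begin{equation}\label{eq:Gaussian}
 A(s)\sim\frac{e^{S(\hat w)}}{\sqrt{2\pi L''(w_u)}},
\end{equation}
where the square root is principal.
\end{proposition}

\begin{proof}
We have $U\gg1$ and $M(0)-W\ll V$. Convexity and \eqref{eq:growth} then
give $U(1+|u|)\ll V$, which proves the first two assertions. Under
\eqref{eq:H2}, we have $U\asymp V$ and $W-N(0)\to\infty$.

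It suffices to show that every sequence has a subsequence on which the
remaining assertions hold. Replacing $f$ by its reciprocal polynomial
and $s$ by $n-\bar s$ reflects the $w$-plane in the imaginary axis. We
may therefore assume that $u\le0$. Then $t=S'(w_u)\ge0$, and $t>0$ only
if $u$ is the left endpoint of $J$.

\emph{Step 1: moving the contour.}
Suppose that $u<v<0$ and $M(v)=W+R$ with $R\ge1$. Under \eqref{eq:H1},
suppose also that
\begin{equation}\label{eq:slope}
 R|u|\ge4(v-u)\log V,
\end{equation}
and under \eqref{eq:H2}, that $|w_v-w_u|\ll D$. For $v\le v'\le0$,
convexity gives
\[
 H(v'+i\psi_v)\ge W+R\,\frac{v'-u}{v-u},\qquad
 N(v')\le W+\frac R4\,\frac{v'-u}{v-u}.
\]
By \eqref{eq:mirror}, it follows that
\begin{equation}\label{eq:low}
 H(v'-i\pi)+\pi\eta\le H(v'+i\psi_v^*)\le W-\frac R2\,\frac{v'-u}{v-u}.
\end{equation}
Deform the path for $A$ into the polygon with vertices $-i\pi$,
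$v-i\pi$, $v+i\psi_v^*$, $i\psi_v^*$, and $i\psi_0^*$. We have
$H(i\psi)\ge H(i\psi_v)$ for $\psi$ between $\psi_v$ and $\psi_0$.
Hence, on the last side, \eqref{eq:mirror} gives $H\le W-2\log V$ under
\eqref{eq:H1}. Under \eqref{eq:H2}, this side has length $O(D)$, and
$H\le N(0)$ on it. In both cases,
\begin{equation}\label{eq:shift}
 A(s)=A_v(s)+O\bigl((v-u)e^{W-R/2}\bigr)+o(\rho e^W).
\end{equation}

\emph{Step 2: localization when $U\to\infty$.}
We may assume that $|b|\to\infty$ or that $b$ converges. Take
$R=|b|^\eps$ in the first case, and take $R$ to be a large constant in
the second. Put $\ell=(R/U)^{1/3}$, so that $\ell\ll D$. Let
$v\in[u,0]$ satisfy $M(v)=W+R$, and let $v=0$ if there is no such
point. Then $|w_v-w_u|\ll\ell$ by \eqref{eq:growth}.

Under \eqref{eq:H1}, equation \eqref{eq:convex} gives
\begin{equation}\label{eq:depth}
 Y(0)-\eta\gg V^{1/3+2\eps}+KV^{-1/3+\eps}.
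\end{equation}
We may then assume that one of the following holds:
\[
 \text{(i)}\ \ \frac{|u|U^{1/3}}{\log V}\to\infty,\qquad\qquad
 \text{(ii)}\ \ |u|\ll V^{-1/3}\log V\ \text{ and }\ |b|\ge V^{\eps/2}.
\]
Indeed, if the quotient in (i) is bounded, then the inequality
$|u|\ge\log(V/U)$ forces $U\sim V$. If also $|b|<V^{\eps/2}$, then
\eqref{eq:convex} gives $|w_u-i\theta|\ll V^{-1/3+\eps/2}$. Hence
$|L'(w_u)-s_0|\ll V^{1/3+\eps}$, contrary to \eqref{eq:depth}.

Either alternative implies \eqref{eq:slope}. Thus \eqref{eq:shift}
holds under both hypotheses, trivially so when $v=0$. For a large
constant $C$, put
\[
 w_-=w_v-iC\ell,\qquad w_+=v+i\min\{\psi_v+C\ell,\psi_v^*\}.
\]
Then $\Im w_-<\psi_u\le\Im w_+$, and \eqref{eq:vertical} gives
\begin{equation}\label{eq:local}
 A(s)=\frac1{2\pi i}\int_{w_-}^{w_+}e^{S(w)}\dd w
 +O(\ell e^{W-R/2})+o(\rho e^W).
\end{equation}
By \eqref{eq:vertical} and \eqref{eq:low}, we have $H(w_\pm)\le W-R/2$,
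except possibly when $w_+=i\psi_0^*$. The exception occurs only under
\eqref{eq:H2}, and then $H(w_+)\le N(0)$.

If $t>0$, then $Y(u)=\eta$, so $w_u=u+i\theta$, $N(u)=W$, and
$N'(u)=t$. Therefore $t|u|\le N(0)-W$. It follows that $t=0$ under
\eqref{eq:H2} and that $t=o(U^{1/3})$ in case (i). In case (ii) with
$t>0$, we have $Y(0)-\eta\ll|uL''(w_u)|$, and so
$t/|L''(w_u)|\ll\gamma/(Y(0)-\eta)$. By \eqref{eq:depth}, whenever
$|b|\to\infty$ we obtain
\begin{equation}\label{eq:overshoot}
 t/L''(w_u)=o(U^{-1/3}),\qquad \Re\bigl(t^2/L''(w_u)\bigr)=o(1).
\end{equation}

\emph{Step 3: the case $|b|\to\infty$.}
Within $O(\ell)$ of $w_u$ we have $L''\sim L''(w_u)$. By
\eqref{eq:overshoot}, there is a saddle $\hat w$ with the stated
properties. We can write
$S=S(\hat w)+\frac12L''(w_u)\zeta^2$ in a coordinate with
$d\zeta/dw\sim1$. Since $H(w_\pm)-W\to-\infty$, both endpoints lie deep
in the valleys of this saddle.

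When $t=0$, these valleys are distinct, because $H\ge W$ on the
horizontal line through $w_u$. When $t>0$, move $s$ horizontally to
$L'(w_u)$ and keep $w_\pm$ fixed. The differences $H(w_\pm)-H(w_u)$ do
not increase, since $v\ge u$, so neither endpoint changes its valley.
The Gaussian integral now gives \eqref{eq:Gaussian}, because
$\ell e^{-R/2}=o(\rho)$.

\emph{Step 4: the case $U\to\infty$ and $b\to b_0$.}
By \eqref{eq:convex}, we may assume that
$(\theta-\psi_u)U^{1/3}\to y\ge0$. We have $|u|U^{1/3}\to\infty$, by
(i) or because $W-N(0)\to\infty$. In particular, $v<0$. Equation
\eqref{eq:third} shows that
\[
 S(w_u+U^{-1/3}\zeta)-S(w_u)\longrightarrow
 S_\infty(\zeta)=\frac{i\zeta^3}6+\frac{b_0\zeta^2}2
\]
locally uniformly. The function
\[
 \Re S_\infty(x+iy)=\tfrac12(\Re b_0-y)x^2-y(\Im b_0)x+\text{constant}
\]
is the limit of $N(u+U^{-1/3}x)-W$. It is therefore convex. By the
convexity of $N$, together with (i) or \eqref{eq:H2}, it is also
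nonpositive for $x\ge0$. Hence $\Re b_0=y$ and $y\Im b_0\ge0$, which
gives $\Im(b_0^2)\ge0$.

For large $R$, the rescaled point $w_-$ lies in the valley of direction
$-\pi/2$. The rescaled point $w_+$ lies in the closed first quadrant,
and hence in the valley of direction $\pi/6$. The integral of
$e^{S_\infty}$ between these valleys is a nonzero multiple of
$\operatorname{Ai}(2^{-2/3}e^{-2\pi i/3}b_0^2)$. This value is nonzero,
since all zeros of the Airy function are negative
\cite[Section~9.9]{DLMF}. Taking $R$ large in \eqref{eq:local} gives
$|A|\asymp\rho e^W$.

\emph{Step 5: the case of bounded $U$.}
Here \eqref{eq:H1} holds, $\eta$ is bounded, and
$|u|\ge\log V-O(1)$. For fixed $x\ge0$ we have $N(u+x)\ge W-O_x(1)$.
Convexity of $N$ therefore gives
\begin{equation}\label{eq:limit-slope}
 \Re L'(u+x+i\theta)-\xi=N'(u+x)\le0.96+o(1).
\end{equation}
Let $m$ count the indices with $x_je^u>1$. Then $s-m$ is bounded, by
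\eqref{eq:limit-slope} and $t\ge0$. On a subsequence, we have
$s-m\to s_\infty$ and $\theta\to\theta_\infty$, and
\[
 \frac{f(e^uz)}{z^mf(e^u)}\longrightarrow
 F(z)=c_Fe^{\alpha z+\beta/z}\prod_j(1+\alpha_jz)\prod_j(1+\beta_j/z)
\]
locally uniformly for $z\ne0$. Here $c_F>0$, and the other parameters
are nonnegative and summable. At $z=e^{x+i\theta_\infty}$ with $x\ge0$,
equation \eqref{eq:limit-slope} and the definition of a window give
\[
 \Re\frac{zF'(z)}{F(z)}\le\Re s_\infty+0.96,\qquad
 \Im\frac{zF'(z)}{F(z)}\ge1.
\]
Let $x\to\infty$. The first inequality shows that the number $d$ of
nonzero $\alpha_j$ is finite and at most $\Re s_\infty+0.96$. The
second then shows that $\alpha>0$. Thus $F(z)z^{-s_\infty-1}$ is a
constant multiple of an integrand in Lemma~\ref{lem:Hankel}, with
$\nu=s_\infty-d$.

Take $v=u+x$ with $x$ large and fixed. Then $R=M(v)-W\gg e^x$, so
\eqref{eq:slope} holds, and $\psi_v\ll e^{-x}$. The quantity
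$2\pi i\,e^{-S(u)}A_v(s)$ tends to the integral of
$F(z)z^{-s_\infty-1}$ over an arc $|z|=e^x$,
$-\pi\le\arg z\le\pi-O(e^{-x})$. As $x\to\infty$, this tends to the
nonzero Hankel integral. Since $H(u)=W+O(1)$, equation \eqref{eq:shift}
gives $|A|\asymp e^W$.

Finally, $\partial_\xi A+i\theta A$ is obtained by inserting the factor
$i\theta-w$ in the integrals above. This factor is $O(D)$ except on the
bottom side and on the part of $\Re w=v$ far from $w_v$, and these
exceptions matter only when $D$ is small. The far part is controlled by
\eqref{eq:vertical}. On the bottom side, \eqref{eq:low} supplies an
extra factor $e^{-\pi\eta}$, and $\eta\asymp V$ when $D$ is small. This
proves the second estimate in \eqref{eq:size}.
\end{proof}

\section{A summation formula}\label{sec:summation}

We apply the Cauchy--Pompeiu formula to $A(s)^p/\sin\pi s$ in the
region covered by Proposition~\ref{prop:size}. Let $\chi$ be a
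parameter with $V^{-1/3+\eps}\le\chi=o(1)$, and put
$\eta_1=\Im L'(i\theta-i\chi)$. From now on, $W$ is formed with the
largest window. Define
\[
 \mathcal R=\{s:0\le\eta\le\eta_1,\ W\ge N(0)-\gamma\},\qquad
 B(s)=\frac{A(s)e^{i\theta s}}Z,\qquad \Delta=M(0)-N(0).
\]
Then $|B|=|A|e^{-N(0)}$. The quantity $\Delta$ depends only on $\eta$,
and
\begin{equation}\label{eq:Delta}
 \frac{d\Delta}{d\eta}=-(\theta-\psi_0),\qquad
 \Delta(\eta_1)\asymp K\chi^2+V\chi^3.
\end{equation}
On a horizontal line, $W$ is concave with $\partial_\xi W=-u$. Its
maximum is $M(0)$, attained on the \emph{central arc} $s=L'(i\psi)$.
Thus the horizontal sections of $\mathcal R$ are intervals that meet
this arc. We define $\log A$ on $\mathcal R$ by continuation from the
real axis, first along the arc and then horizontally. On the arc we
have $|b|\to\infty$, so \eqref{eq:Gaussian} gives
\begin{equation}\label{eq:branch}
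 \log A(s)=S(i\psi)-\tfrac12\log(2\pi L''(i\psi))+o(1)
 \qquad(s=L'(i\psi)).
\end{equation}
All powers below use this branch. Fix a smooth function $\varpi$ that
increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. Put
$\Xi=\varpi(V^{0.95}|B|)$ on $\mathcal R$, and put $\Xi=0$ elsewhere.

\begin{proposition}\label{prop:summation}
We have
\begin{equation}\label{eq:summation}
 G=2\Re\bigl(Z^p(T+I)\bigr)+O\bigl(|Z|^pV^{4/3-0.95p}\bigr),
\end{equation}
where
\[
 T=\int_{\eta=\eta_1}\Xi B^p\dd\xi,\qquad
 I=\frac{pq}{2\pi}\int_0^{\theta-\chi}\Phi(\psi)Q(\psi)\dd\psi,\qquad
 Q(\psi)=\int_{\eta=\Im L'(i\psi)}\frac{\Xi B_\psi^q}{1-e^{2\pi is}}\dd\xi,
\]
and $B_\psi(s)=A(s)e^{i\psi s}/f(e^{i\psi})$. The sections of
$\mathcal R$ have length $O(V)$.
\end{proposition}

\begin{proof}
Let $v=\min\{1,\max J\}$. If $v<1$, then $Y(v)=\eta$, so $M(v)=N(v)$
and $v\gg\chi^2$. In either case,
$W\le M(v)\le N(0)+v(CV-\xi+\xi_0)$. Together with the symmetric bound,
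this gives $|\xi-\xi_0|\ll V$ on $\mathcal R$.

We next check that $\Xi$ is Lipschitz for $0\le\eta\le\eta_1$. At the
ends of each section, \eqref{eq:size} gives $|B|\ll V^{-0.96}$, so
$\Xi$ vanishes nearby. Since $Y(v)$ is rational in $e^v$, the sections
vary continuously except at finitely many heights. At such a height,
the two one-sided limits are the sections for two nested windows. On
each component of their difference, the minimum over the smaller window
is attained at a fixed endpoint. For that window, $\rho$ is therefore
constant there, and $W$ decreases away from the shorter section. By
\eqref{eq:size}, we again have $|B|\ll V^{-0.96}$ on the difference.

Extend $F=\Xi A^p$ to $|\eta|\le\eta_1$ by conjugation. At an integer
$k$ with $\Xi(k)\ne1$, we have $a_k\ll V^{-0.95}|Z|$. Outside
$\mathcal R$ this follows from $a_k\le f(e^v)e^{-kv}$, which also gives
$a_k\le|Z|e^{CV-|k-\xi_0|}$. Hence
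$G=\sum(-1)^kF(k)+O(|Z|^pV^{1-0.95p})$. The Cauchy--Pompeiu formula
gives
\[
 \sum_k(-1)^kF(k)=2\Re\left(
 \int_{\eta=\eta_1}\frac{Fe^{i\pi s}}{1-e^{2\pi is}}\dd\xi
 -\iint_{0<\eta<\eta_1}\frac{\bar\partial F}{\sin\pi s}\dd\xi\dd\eta\right).
\]
The line integral equals $Z^p(T+O(e^{-cV}))$, because $\eta_1\asymp V$
and $\Delta(\eta_1)=o(V)$. Only the moving endpoint in \eqref{eq:A}
contributes to $\bar\partial A$, and
\begin{equation}\label{eq:dbar}
 \bar\partial A=-\frac{iq}{4\pi}\frac{d\psi_0}{d\eta}\,e^{S(i\psi_0^*)},
 \qquad |\bar\partial B|\ll\frac{d\psi_0}{d\eta}\,e^{-\Delta},\qquad
 \frac{d\psi_0}{d\eta}=\frac1{\Re L''(i\psi_0)}.
\end{equation}
After the change of variable from $\eta$ to $\psi_0$, the term
$p\,\Xi A^q\bar\partial A$ of $\bar\partial F$ contributes exactly
$Z^pI$.

It remains to bound the term $A^p\bar\partial\Xi$. On its support,
$|B|\le2V^{-0.95}$ and $-\gamma\le W-N(0)\le0$. Also
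$|\nabla\Xi|\ll1+|u|$, by \eqref{eq:size} and \eqref{eq:dbar}. By
concavity, each section of this support lies in two intervals of length
$O(V\gamma/\Delta)$, on which $\int|u|\dd\xi\le2\gamma$. By
\eqref{eq:Delta}, the range $\eta\ge1$ therefore contributes
$O(|Z|^pV^{1-0.95p}\chi^{-1}\log^2V)$. For $\eta\le1$, the intervals
have length $O(\log V)$, we have $1+|u|\ll V$, and the poles are
integrable. This range contributes $O(|Z|^pV^{1-0.95p}\log V)$. Both
bounds are within the error in \eqref{eq:summation}.
\end{proof}

\section{Two uniform asymptotic formulas}\label{sec:asymptotics}

The size of $K\Lambda^2$ decides how we evaluate \eqref{eq:summation}.
When it is large, $I$ is negligible and $T$ is a Gaussian integral.
Otherwise $\delta$ is small, and we compare both terms with the
integrals that occur at the exponent $2$.

\subsection{An isolated saddle}

In the first range, the whole contribution comes from small
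neighborhoods of $s_0$ and $\overline{s_0}$.

\begin{proposition}\label{prop:isolated}
If $K\Lambda^2\ge V^{2+6\eps}$, then
\[
 G=2p^{-1/2}\Re\bigl(Z^p(2\pi\Lambda_0)^{-q/2}\bigr)
 +o\bigl(|Z|^p\Lambda^{-q/2}\bigr).
\]
\end{proposition}

\begin{proof}
We have $\Lambda\ge V^{2/3+2\eps}$. Take $\chi=\Lambda V^{-1-\eps}$, so
that $K\chi^2\ge V^{4\eps}$. Since $|B_\psi|\le1$,
Lemma~\ref{lem:reflection} gives $I\ll V^2e^{-cK\chi^2}$. The error in
\eqref{eq:summation} is $o(|Z|^pV^{-q/2})$. Let $\sigma$ be the section
of $\mathcal R$ at height $\eta_1$. Replacing $\Xi$ by $1$ on $\sigma$
changes $T$ by $O(V^{1-0.95p})$, so it suffices to evaluate
$\int_\sigma B^p\dd s$.

Put $r=\Lambda/(V\log V)$. On the disk $|w-i\theta|\le r$ we have
$L''\sim\Lambda_0$, so $L'$ has an analytic inverse $\hat w(s)$. Let
$A^\circ(s)$ be the integral of $e^{S(w)}/(2\pi i)$ over the segment of
length $r$ centered at $i\theta$ in the direction $i/\sqrt{\Lambda_0}$.
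This function is entire, and
$A^\circ\sim e^{S(\hat w)}/\sqrt{2\pi\Lambda_0}$ for
$|\hat w-i\theta|\le r/10$.

For $s\in\sigma$, equations \eqref{eq:growth} and \eqref{eq:Delta} give
$|w_u-w_0|^3\ll\Lambda\chi^2/V=o(r^3)$. Thus \eqref{eq:Gaussian}
applies, and $\hat w=i\theta+o(r)$. Put $E=N(0)-q\Delta-cK\chi^2$. By
Lemma~\ref{lem:reflection} and \eqref{eq:convex}, we have $H\le E$ at
$i\psi_0^*$ and on the segment from $-i\pi$ to $i(\theta-C\chi)$. The
same bound holds at the two ends of the segment defining $A^\circ$.
Joining these points within the valleys of $\hat w$, and using
\eqref{eq:Gaussian} to identify the valleys, we find that
$A=A^\circ+O(e^E)$. Hence replacing $A$ by $A^\circ$ changes $B^p$ by
$O(e^{-cK\chi^2})$.

The new integrand is analytic and equals
$(1+o(1))(2\pi\Lambda_0)^{-p/2}e^{\Psi(s)}$, where
\[
 \Psi(s)=p\bigl(S(\hat w)-S(i\theta)\bigr),\qquad
 \Psi'(s)=p(i\theta-\hat w),\qquad \Psi''(s)\sim-p/\Lambda_0.
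\]
Write $\Psi=-\zeta^2$, with $\zeta(s_0)=0$ and
$d\zeta/ds\sim\sqrt{p/(2\Lambda_0)}$. On $\sigma$ we have
$\Re\Psi=p(W-N(0))+o(1)$, so both of its ends lie deep in the valleys
of $\Psi$.

We check that these valleys are distinct. The central arc leaves $s_0$
in the lower of the two sectors $\Re\zeta^2<0$ and remains in that
sector. The segment $\sigma$ crosses the arc once, from left to right.
The part of $\sigma$ where $W>N(0)$ is connected, and $\hat w=w_u$
there, so it lies in the same sector. On the rest of $\sigma$ we have
$\Re\zeta^2\ge-o(1)$ and $|\zeta|^2\gg V^2\chi^4/\Lambda\to\infty$.
Thus $\sigma$ avoids the positive imaginary $\zeta$-axis, and it runs
from the left valley to the right valley. The Gaussian integral gives
$T\sim p^{-1/2}(2\pi\Lambda_0)^{-q/2}$.
\end{proof}

\subsection{The degenerate range}

In the second range, $A^\delta$ is nearly an exponential function of
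$s$ on each relevant set. Fourier inversion then recovers the model
integral, with no lower bound on $\Lambda$.

\begin{proposition}\label{prop:degenerate}
If $K\Lambda^2\le V^{2+6\eps}$, then $\delta\to0$ and
\[
 G=\frac2\pi\Re(Z^p\mathcal I)+O\bigl(|Z|^pV^{-0.56}\bigr).
\]
\end{proposition}

\begin{proof}
Take $\chi=V^{-1/3+2\eps}$, and put $\Lambda_1=\Lambda+V\chi$. Since
$K\le\Lambda$, we have
\begin{equation}\label{eq:ranges}
 \delta V\ll K\le V\chi,\qquad
 K\Lambda_1^{a}\ll(V\chi)^{1+a}\quad(0\le a\le2).
\end{equation}
By \eqref{eq:summation}, it suffices to prove that
$T+I=\mathcal I/\pi+O(V^{-0.6})$.

\emph{Step 1: the integral $I$.}
Fix $\psi>0$ with $\phi=\theta-\psi\ge\chi$. Put
$\Lambda_\psi=|L''(i\psi)|$ and $r=V^\eps(V\phi)^{-1/2}=o(\phi)$. Then
$V\phi\ll\Lambda_\psi\ll\Lambda+V\phi$. Within $O(r)$ of $i\psi$, we
have $L''\sim L''(i\psi)$ and $\Re L''\asymp V\phi$.

In \eqref{eq:A}, insert a smooth cutoff that equals one within $r$ of
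$i\psi$ and vanishes beyond $2r$. This replaces $B_\psi$ by a Schwartz
function $\widetilde B$ of $\xi$, with
$|B_\psi-\widetilde B|\le e^{-cV^{2\eps}}$. Expanding the geometric
series and applying Fourier inversion, we obtain
\[
 \int\frac{\widetilde B}{1-e^{2\pi is}}\dd\xi=1.
\]
Outside the interval $|s-L'(i\psi)|\le C\Lambda_\psi r$, repeated
integration by parts gives $\widetilde B\ll_j(r|s-L'(i\psi)|)^{-j}$ for
every $j$. This is negligible, since $\Lambda_\psi r^2\gg V^{2\eps}$.

On that interval, we have $s=L'(w_u)$ with $w_u=i\psi+O(r)$, and
$M(0)-W\ll V^{2\eps}=o(\Delta)$. Hence $\Xi=1$ there. Equations
\eqref{eq:Gaussian} and \eqref{eq:branch} give
$|B_\psi|\ll\Lambda_\psi^{-1/2}$ and
$|\log B_\psi|\ll\Lambda_\psi r^2$. Also
$\delta\Lambda_\psi r^2=o(1)$ by \eqref{eq:ranges}. Comparing
$B_\psi^q$ with $B_\psi$, we find that
\[
 |Q(\psi)-1|\ll\left(\delta V^{3\eps}
 \Bigl(1+\frac\Lambda{V\phi}\Bigr)^{3/2}+V^{-2}\right)
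 \log\Bigl(2+\frac1{V\psi}\Bigr).
\]
We integrate this against $|\Phi|\le e^{-cK\phi^2}$. By
\eqref{eq:ranges}, both $\delta K^{-1/2}$ and
$\delta(\Lambda/V)^{3/2}\chi^{-1/2}$ are $O(V^{-2/3+5\eps})$. Since
$pq=2+O(\delta)$, it follows that
\begin{equation}\label{eq:I}
 I=\frac1\pi\int_0^{\theta-\chi}\Phi(\psi)\dd\psi+O(V^{-0.6}).
\end{equation}

\emph{Step 2: replacing $B^p$ by $B^2$ in $T$.}
Suppose that $\eta_1\le\eta<Y(0)$ and $W\ge N(0)-\gamma$. Then
$\Delta\ll V\chi^3$, so \eqref{eq:growth} gives
\[
 D\ll\chi,\qquad \Lambda_1^{-1/2}\ll\rho\ll V^\eps\Lambda_1^{-1/2}.
\]
If $W>N(0)$, then $s=L'(w_u)$ and $\psi_u<\theta$. Conversely, suppose
that $s=L'(w)$, $0\le\Im w<\theta$, and $H(w)>N(0)$. Convexity gives
$N(v)<H(w)\le H(v+i\Im w)$ for $v$ between $0$ and $\Re w$. These $v$
therefore lie in $J$, and $w=w_u$. Thus the set $W>N(0)$ is relatively
open, and on it
\[
 |s-s_0|\ll\Lambda_1\chi,\qquad |\nabla(W-N(0))|=|w_u-i\theta|\ll\chi.
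\]
The first bound also holds on the top section of $\mathcal R$. Indeed,
if $S'(w_u)\ne0$ there, then $Y(u)=\eta_1$, so
$|u|\gg V\chi^2/\Lambda_1$ and $|S'(w_u)|\le\gamma/|u|\ll\Lambda_1\chi$.

Put $\tau=V^\eps\chi\Lambda_1^{1/2}$ and
$\Xi_1=\varpi(e^{W-N(0)}/\tau)$. Hypothesis \eqref{eq:H2} holds
wherever $W-N(0)\ge\log\tau$. The nonempty sections of this set are
intervals that meet the central arc. There $|b|^3\gg\Delta\to\infty$,
so $\log A$ continues to this set and \eqref{eq:branch} remains valid.
Thus $\log B=O(\Lambda_1\chi^2)$ on this part of the arc. By
\eqref{eq:size}, we have $\partial_\xi\log B=O(\chi)$. The same bound
for $\log B$ therefore holds on the support of $\Xi_1$ and on the top
section of $\mathcal R$. On these sets,
\[
 B^\delta=1+O(\mu),\qquad \mu=\delta\Lambda_1\chi^2=o(1).
\]

Where $\Xi\ne\Xi_1$ on the top section, and where $\nabla\Xi_1\ne0$, we
have $|B|\ll V^{2\eps}\chi$. Apply Stokes' theorem to $\Xi_1(B^p-B^2)$
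above the line $\eta=\eta_1$. Its support has width $O(\Lambda_1\chi)$
and height $O(V\chi^2)$. By \eqref{eq:dbar}, we have
$|B\,\bar\partial B|\ll\rho\,d\psi_0/d\eta$ there. We obtain
\[
 \int_{\eta=\eta_1}\Xi(B^p-B^2)\dd\xi
 \ll\mu\Lambda_1\chi\left(V^{4\eps}\chi^2(1+V\chi^3)
 +V^\eps\Lambda_1^{-1/2}\chi\right)\ll V^{-2/3+26\eps},
\]
where the last step uses \eqref{eq:ranges}.

\emph{Step 3: removing the cutoff.}
We claim that $|B|\ll V^{-0.86}$ wherever $\eta=\eta_1$ and $\Xi\ne1$.
This is clear in $\mathcal R$. Outside $\mathcal R$ we may assume by
symmetry that $u<0$. Choose $v\in(u,0)$ with $M(v)=N(0)-\gamma$. Then
$|v|\ll\chi$ by \eqref{eq:growth}, and $N(v')\le N(0)-\gamma v'/v$ on
$[v,0]$.

We also have $\theta-\psi_{v'}\gg\chi$ on $[0.9v,0]$. If
$|v|\ge c\chi$, this holds because \eqref{eq:growth} gives
$M(v')-N(v')\gg V\chi^3$. If $|v|\le c\chi$ with $c$ small, it holds
because $Y(v)\ge\eta$ and $|Y''|\ll V$ give $Y(v')-\eta\gg V\chi^2$.
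Choose $\psi$ with $\theta-\psi\asymp\chi$ and $\psi\ge\psi_{v'}$
throughout $[0.9v,0]$. By \eqref{eq:mirror} and \eqref{eq:beyond}, we
have $H\le N(0)-0.9\gamma$ on the polygon with vertices
\[
 -i\pi,\quad v-i\pi,\quad v+i\theta,\quad 0.9v+i\theta,\quad
 0.9v+i\psi^*,\quad i\psi^*,\quad i\psi_0^*.
\]
This proves the claim.

For $|\xi-\xi_0|\ge CV$, move the segment in \eqref{eq:A} to
$\Re w=\pm1$, with the sign of $\xi-\xi_0$. By \eqref{eq:mirror}, we
have $H(w)\le N(0)-\frac12|\xi-\xi_0|\,|\Re w|$ on the three new sides.
Hence $|B|\ll|\xi-\xi_0|^{-1}$. Altogether,
$\int(1-\Xi)|B|^2\dd\xi\ll V^{-0.72}$.

Finally, Parseval's identity applied to \eqref{eq:A} gives
\[
 \int_{\eta=\eta_1}B^2\dd\xi
 =\frac1\pi\int_0^{q\chi}
 \frac{f(e^{i(\theta-\phi)})f(e^{i(\theta+\phi)})}{Z^2}\dd\phi.
\]
By Taylor's theorem, the last integrand is
$\Phi(\theta-\phi)(1+O(\mu))$. Since $\mu\chi\ll V^{-2/3+10\eps}$, we
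conclude that
$T=\frac1\pi\int_{\theta-\chi}^\theta\Phi(\psi)\dd\psi+O(V^{-0.6})$.
Adding \eqref{eq:I} completes the proof.
\end{proof}

\section{Counting the sign changes}\label{sec:counting}

At the points \eqref{eq:rk}, the number $Z^p$ is real. We show that it
has the same sign as $G$, and then we exclude the exponents below $2$.

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Suppose that the inequality fails along a sequence of polynomials,
indices, and exponents with $\delta\to0$. Replacing $f(z)$ by
$f(r_kz)$, we may assume that $r_k=1$. Then $Z^p=(-1)^k|Z|^p$ and
$G/Z^p\le0$. We pass to subsequences as needed.

If $V$ is bounded, then so is $\Lambda$, and parts (2) and (3) of
Proposition~\ref{prop:model} give $\liminf G/Z^p>0$. Hence
$V\to\infty$. If $K\Lambda^2\ge V^{2+6\eps}$, then
Proposition~\ref{prop:isolated} eventually gives $G/Z^p>0$, because
$\frac q2|\arg\Lambda_0|\le q\theta/2\le\pi/3$. In the remaining range,
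parts (1) and (2) of Proposition~\ref{prop:model} give
\[
 \Re\mathcal I\gg(1+\Lambda)^{-1/2}\gg V^{-1/2}
\]
along a subsequence. Proposition~\ref{prop:degenerate} then gives
$G/Z^p>0$. Each case is a contradiction.

We also have $f^{[p]}(0)>0$, and $f^{[p]}(x)$ has the sign of $(-1)^n$
as $x\to-\infty$. The $n$ sign changes account for all zeros of
$f^{[p]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:signs} shows that every $p\in[2,2+\delta_0]$ is
admissible, and $p=1$ is trivial. For $0<p<1$, the polynomial
$1+2^pz+z^2$ has nonreal zeros.

The obstruction for $1<p<2$ is known (see \cite[Chapter~8]{Olver} and
\cite{KM}), and we include the short argument. If $p$ were admissible,
then the limit $F_p(z)=\sum z^k/k!^p$ of the Hadamard powers of
$(1+z/n)^n$ would have only negative zeros. It has infinitely many
zeros, since its order $1/p$ is not an integer. On the other hand, for
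$x>0$ the residue theorem gives
\[
 F_p(-x)=-\frac1{2i}\int_{\Re s=-1/2}
 \frac{x^s\dd s}{\Gamma(s+1)^p\sin\pi s},
\]
and the integrand decays exponentially because $p<2$. Move the line to
$\Re s=-3/2$, leaving a loop around the branch point $s=-1$. Hankel's
formula yields
\[
 F_p(-x)\sim\frac1{\Gamma(1-p)\,x(\log x)^p}\qquad(x\to\infty).
\]
Thus $F_p$ has only finitely many negative zeros, and $p$ is not
admissible.
\end{proof}

\end{document}
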